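# A Simple Linear-Time Test for Common-Face Embeddings Based on Face Colors

Claude

*Autonomous unpublished manuscript*

## Abstract

In the Common-Face Embedding problem, the input is a planar graph $G$ and a list of families of vertex sets. The question is whether $G$ has a planar embedding in which, for each family, a single face touches all of its sets. Chen, He, and Kao showed that the problem is NP-complete. They solved it in $O(I\log I)$ time for inputs of size $I$ in which every set induces a connected subgraph, and asked for a linear-time algorithm and for further tractable cases.

We answer both questions. Our algorithm takes $O(I)$ time whenever no set can be split by deleting at most two vertices outside it. This covers all connected sets, and arbitrary sets in triconnected graphs. With "one" in place of "two", the problem is NP-complete. One step resembles the color-constraints that Fink, Rutter, and Sandhya use for partially embedded planarity: requirements that must share a face receive a common color, after which only local conditions remain. For positive instances, the algorithm also constructs an embedding.

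## 1 Introduction

In the *Common-Face Embedding* problem (CFE), we are given a planar graph $G=(V,E)$ and families $\mathcal C_1,\dots,\mathcal C_q$ of subsets of $V$. We seek a planar embedding that has, for each $i$, a face whose boundary contains a vertex of every set in $\mathcal C_i$. Different families may use the same face. The input size is $I=|V|+|E|+\sum_i\sum_{U\in\mathcal C_i}|U|$. Chen, He, and Kao [4] introduced the problem, with applications to VLSI layout and to the recovery of topological information from geographical data.

**Prior Work.** Chen et al. [4] prove that CFE is NP-complete and give an $O(I\log I)$ algorithm for the case that every set induces a connected subgraph. They leave open whether the logarithmic factor can be removed, and whether more general cases can be solved within similar bounds. We know of no later improvement.

If all sets are single vertices, CFE is a form of partial planarity [15], which Da Lozzo and Rutter [6] solve in linear time. Larger sets add a choice, since the face may touch a set at any of its vertices. Even when the embedding is unique, it is then not obvious how to find the face in time proportional to the size of the family.

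**Color-Constraints.** A similar global condition arises in *Partially Embedded Planarity*, where the parts of a graph must lie in the correct faces of a predrawn subgraph. Angelini et al. [1] label each bridge of that subgraph with the face it is forced into. Fink, Rutter, and Sandhya [8] turn these labels into *color-constraints*: the angles at a vertex are colored by their faces, and an edge may enter only an angle of its own color. The global condition thus becomes a local one, which they maintain in the PC-trees of the vertex-addition planarity test [3].

**Our Approach.** Our reduction of CFE to blocks uses a similar localization. No drawing is given here, so the colors have to be computed. We merge requirements that are forced to share a face into one color. The blocks can then be embedded independently, and each is inserted into an angle of the matching color. Within a block, it remains to match the faces on the two sides of each separation pair. We use SPQR-trees for this step and do not need PC-trees.

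Call a set $U\subseteq V$ *cohesive* if, for every $S\subseteq V\setminus U$ with $|S|\le2$, the set $U$ lies in one component of $G-S$. Connected sets are cohesive, and so are all sets in a triconnected graph. Our main result is an $O(I)$ algorithm for cohesive sets; see Algorithm 1.

Two further ingredients give the running time. First, a family may constrain a long path of a decomposition tree. We cut such paths into overlapping pieces of constant length, which all families share. Second, a counting argument finds common faces in a fixed triconnected embedding in linear time.

Decomposing along cut-vertices, ordering parallel components, and solving equations for flips are established techniques [2, 4, 6]. The counting argument uses orientations of bounded out-degree in the manner of [5, 14].

> **Algorithm 1.** Testing an instance with cohesive sets.
> 1. Color the families with respect to the components of $G$.
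> 2. **For** each component:
>    1. Convert its families into short demands on the block-cut tree.
>    2. Color these demands with respect to the blocks at each cut-vertex.
>    3. **For** each block, with one family per color:
>       1. Convert the families into short demands on the SPQR-tree.
>       2. Order the P-skeletons, find candidate faces, and solve the parity equations.
>       3. **If** one of these steps fails, **return** false.
> 3. Glue blocks and components along faces of equal color, and **return** true.

Section 3 describes the algorithm. The proofs and the running-time analysis follow the summary in Section 4.

## 2 Preliminaries

**Embeddings and Faces.** Graphs are simple and are embedded on the sphere. All sets and families are nonempty. A face *touches* a set if its boundary contains a vertex of that set. It *serves* a family if it touches all of its sets. An embedding serves a family if one of its faces does.

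Let $K$ be a component of a plane graph $G$, or a block of a connected plane graph $G$. A face of $G$ *borders* $K$ if its boundary contains a vertex of the component or an edge of the block, respectively. Each face $f$ of $G$ lies in a unique face $f|K$ of $K$. We use two standard facts.

- **(F1)** Each face of $K$ contains exactly one face $f$ of $G$ that borders $K$. The faces $f$ and $f|K$ have the same vertices of $K$ on their boundaries.
- **(F2)** Each other component or block $K'$ lies in a single face of $K$, except for a possible shared vertex. All faces of $G$ that border $K'$ lie in that face.

Two graphs embedded on different spheres can be *glued* along a chosen face of each. The two faces merge, and all other faces are unchanged. In doing so, we may also identify a vertex on one of the two faces with a vertex on the other.

**Decomposition Trees.** The *block-cut tree* of a connected graph has a node for each block $B$, with bag $V(B)$, and a node for each cut-vertex $v$, with bag $\{v\}$. It has an edge $Bv$ whenever $v\in V(B)$. We root it at a block.

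The *SPQR-tree* of a biconnected graph [7] has a *skeleton* at each node. A skeleton is a cycle (S-node), two vertices with at least three parallel edges (P-node), or a simple triconnected graph (R-node). We use no Q-nodes, and the root is arbitrary. No two S-nodes are adjacent. The bag of a node is the vertex set of its skeleton. Each tree edge $\varepsilon$ appears as a *virtual edge* in the skeletons of both its ends.

The embeddings of the graph are obtained by embedding each skeleton and then joining the skeletons along the tree edges. At $\varepsilon$, we delete the two virtual edges and merge the two faces beside one with the two faces beside the other, using either of the two bijections. Thus each face $f$ of the graph is a union of skeleton faces, its *parts*. It has at most one part per node, and the nodes with a part form a subtree. The vertices on $f$ are exactly the vertices on its parts.

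Both trees can be computed in linear time [10, 12], and their bags have linear total size. The nodes whose bags contain a given vertex form a subtree. For a tree edge $\varepsilon$, let $\partial\varepsilon$ be the intersection of the bags of its ends. This set has at most two vertices and separates the bags on one side of $\varepsilon$ from those on the other. For a vertex set $U$, let $T(U)$ be the set of nodes whose bags meet $U$.

**Faces Along Tree Edges.** A face *uses* an edge $Bv$ of the block-cut tree if it borders $B$ and has $v$ on its boundary. It *uses* an edge of the SPQR-tree if one of its parts is incident with the corresponding virtual edge.

**Lemma 1.** *The following hold for both trees and every embedding.*

- **(T1)** *If a cohesive set $U$ meets bags on both sides of $\varepsilon$, then it meets $\partial\varepsilon$. Hence $T(U)$ is a subtree.*
- **(T2)** *If a face has two vertices outside $\partial\varepsilon$ that lie in bags on opposite sides of $\varepsilon$, then it uses $\varepsilon$.*
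- **(T3)** *At most one face uses all edges of a given tree path with three edges.*

## 3 Common-Face Embeddings

From now on, all sets are cohesive. Section 3.1 converts families into requirements of small total size, and Section 3.2 explains how to color them. Section 3.3 solves biconnected instances, and Section 3.4 reduces the general case to these.

### 3.1 Short Demands

Let $T$ be one of the two decomposition trees. A *demand* $D$ consists of a subtree $T_D$ and a possibly empty list of vertex sets. Each set is *attached* to a node of $T_D$ whose bag it meets. A face *serves* $D$ if it uses all edges of $T_D$ and touches all attached sets. The size of $D$ is the number of nodes of $T_D$ plus the total size of its sets.

Consider a family $\mathcal C$. The *top* of a set $U$ is the node of $T(U)$ closest to the root. Choose $U_0\in\mathcal C$ whose top $x$ has maximum depth. The *gate* of $U\in\mathcal C$ is the node of $T(U)$ closest to $x$. The *core* of $\mathcal C$ is the smallest subtree containing all gates, and we attach each set to its gate. We will see that a face serving $\mathcal C$ uses every edge of the core.

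The cores may have quadratic total size, so we shorten them. The gates and their pairwise lowest common ancestors divide a core into $O(|\mathcal C|)$ ascending paths. For each such path $y_0,\dots,y_m$ with $m\ge7$, we do the following.

1. Delete from the core all edges and nodes strictly between $y_3$ and $y_{m-3}$.
2. For $j=0,\dots,m-4$, create the *window* $y_j,\dots,y_{j+4}$, a demand without sets.

Each remaining component of the core becomes a demand, together with its attached sets. Let $\mathcal D$ be the list of demands obtained from all families, where each window is listed only once.

**Lemma 2.** *An embedding serves all families if and only if it serves all demands in $\mathcal D$. The total size of $\mathcal D$ is $O(I)$. In a block-cut tree, sets are attached only to blocks.*

### 3.2 Coloring Demands

Let $A$ be a bipartite graph between *pieces* and *requirements*. The pieces will be components or blocks, and the requirements will be families or demands. Two requirements are *linked* if they lie on a common cycle of $A$. The *classes* of $A$ are the equivalence classes generated by this relation. Let $A^*$ be the simple bipartite graph that joins each class to every piece adjacent to one of its members.

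**Lemma 3.**

1. *The graph $A^*$ is a forest.*
2. *Let the pieces be components of a plane graph, or blocks of a connected plane graph. Assign to each requirement a face that borders all its adjacent pieces. Then all members of a class are assigned the same face.*

The second statement justifies giving a class one color. The first ensures that the resulting color-constraints can always be met.

### 3.3 Testing Biconnected Instances

Let $G$ be biconnected, and let $\mathcal D$ be the demands on its SPQR-tree. Given embeddings of the skeletons, a *candidate* for a demand $D$ at a node $\mu\in T_D$ is a face of the skeleton of $\mu$ with two properties:

- It is incident with the virtual edges of all edges of $T_D$ at $\mu$.
- It touches all sets of $D$ attached to $\mu$.

**Lemma 4.** *If $T_D$ has an edge, then a face serves $D$ if and only if it has a candidate as a part at every node of $T_D$. If $T_D$ is a single node, then an embedding serves $D$ if and only if $D$ has a candidate there.*

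Only P-skeletons have a choice of embedding. A cyclic order of the edges of a P-skeleton is *admissible* if every demand has at most two tree edges at this node, and these are consecutive whenever there are two. The test has three steps.

**Step 1.** Give each P-skeleton an arbitrary admissible order. Reject if one has none.

**Step 2.** Reject if some demand $D$ has no candidate at some node of $T_D$.

**Step 3.** In each skeleton, number the two faces beside each virtual edge by $0$ and $1$. In an S-skeleton, use the same numbering for all edges. The join along $\varepsilon$ is then described by a bit $\tau_\varepsilon$, which merges side $a$ with side $a\oplus\tau_\varepsilon$.

If $T_D$ has an edge, each of its nodes $\mu$ is of one of three kinds.

- It is a *free leaf*, that is, a leaf of $T_D$ with two candidates.
- It is an inner S-node of $T_D$. Both faces are candidates. We introduce a bit $z_{D,\mu}$ and set $s(D,\mu,\varepsilon)=z_{D,\mu}$ for all edges $\varepsilon$ of $T_D$ at $\mu$.
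- It has exactly one candidate. We let $s(D,\mu,\varepsilon)$ be its number as a side of $\varepsilon$.

These are all cases, because two edges of a P- or R-skeleton share at most one face. For every edge $\varepsilon=\mu\nu$ of $T_D$ with neither end a free leaf, we require

$$s(D,\mu,\varepsilon)\oplus s(D,\nu,\varepsilon)=\tau_\varepsilon. \tag{1}$$

Accept if the system of all these equations has a solution.

**Lemma 5.** *The test accepts if and only if some embedding serves all demands. Every solution of (1) yields such an embedding.*

### 3.4 Non-Biconnected Instances

First let $G$ be disconnected. Every set lies in one component. Let $A$ join each family to the components containing its sets, and call the classes of $A$ *colors*. For each component $K$ and each color $c$ adjacent to it in $A^*$, let $\mathcal C_{c,K}$ consist of all sets in $K$ that belong to families of color $c$.

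**Lemma 6.** *The instance is positive if and only if each component $K$ has an embedding that serves all families $\mathcal C_{c,K}$.*

Now let $G$ be connected with at least two blocks, and let $\mathcal D$ be the demands on its block-cut tree. For each cut-vertex $v$, let $A_v$ join a demand $D$ to a block $B$ whenever $Bv$ is an edge of $T_D$. The *colors* are the equivalence classes of demands generated by the classes of all graphs $A_v$ together.

For a color $c$ and a block $B$, form a family $\mathcal C_{c,B}$ from the demands $D$ of color $c$ as follows. Include $U\cap V(B)$ for every set $U$ of $D$ attached to $B$, and include $\{v\}$ for every edge $Bv$ of $T_D$. Empty families are omitted.

**Lemma 7.** *The sets of $\mathcal C_{c,B}$ are cohesive in $B$. Some embedding of $G$ serves all demands if and only if each block $B$ has an embedding that serves all families $\mathcal C_{c,B}$.*

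A single vertex or a single edge has one face, which serves every family. All other blocks are handled by Section 3.3. This gives our main result.

**Theorem 8.** *An instance of CFE with cohesive sets can be decided in $O(I)$ time. For a positive instance, an embedding serving all families can be constructed within the same bound.*

The number two in the definition of cohesive sets cannot be lowered.

**Proposition 9.** *CFE is NP-complete even if $G=K_{2,n}$ and every family consists of two sets of size at most two. In particular, it is NP-complete when no set can be split by deleting at most one vertex outside it.*

## 4 Summary

The algorithm uses colors twice, first to separate the components and then to separate the blocks. Each block leaves a system of parity equations. Section 5 proves the statements above, and Section 6 shows how to carry out each step in linear time.

## 5 Full Details on Correctness

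### 5.1 Demands and Colors

**Proof of Lemma 1.** For (T1), if $U$ avoided $\partial\varepsilon$, then deleting these at most two vertices would split $U$. Consequently, every edge on a path between two nodes of $T(U)$ has both ends in $T(U)$.

For (T2) and an edge $Bv$, the closed boundary walk of the face passes from one side to the other. It therefore traverses an edge of $B$ at $v$. In an SPQR-tree, the face has parts on both sides of $\varepsilon$, so two of its parts are merged across $\varepsilon$.

For (T3), a path with three edges in a block-cut tree contains consecutive edges $Bv$ and $vB'$. A face using both borders $B$ and, by (F2), lies in the face of $B$ containing $B'$. By (F1) it is unique. In an SPQR-tree, one of the two inner nodes of the path is a P- or R-node. At most one face of its skeleton is incident with both virtual edges of the path. ∎

**Proof of Lemma 2.** Fix a family $\mathcal C$, with $U_0$ and $x$ as in Section 3.1. The gate of $U_0$ is $x$, so the core is the union of the paths from $x$ to the gates.

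Let $U\in\mathcal C$ with $x\notin T(U)$. Then $T(U)$ contains no descendant of $x$, since otherwise its top would be deeper than $x$. On the other hand, $T(U_0)$ consists of $x$ and descendants of $x$. Each edge $\varepsilon$ on the path from $x$ to the gate of $U$ therefore has all of $T(U_0)$ on one side and all of $T(U)$ on the other. In particular, neither set meets $\partial\varepsilon$.

By (T2), every face serving $\mathcal C$ uses all edges of the core. It thus serves all demands derived from $\mathcal C$.

Conversely, suppose that each of these demands is served by some face. For a shortened path $y_0,\dots,y_m$, consider the demand containing $y_0,\dots,y_3$, then the windows in order, and finally the demand containing $y_{m-3},\dots,y_m$. Consecutive members of this sequence share a path with three edges. By (T3), they are all served by the same face. As the core is connected, a single face serves all demands derived from $\mathcal C$, and so it touches all sets of $\mathcal C$.

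At most six edges of each ascending path remain in the core. Hence $O(|\mathcal C|)$ nodes remain, and each set is stored once. A window is determined by its lowest node, so there are at most $|T|$ windows. The total size is $O(I)$.

In a block-cut tree, all neighbors of a cut-vertex node in $T(U)$ also belong to $T(U)$. Since the root is a block, all tops are blocks. It follows that $x$ and all gates are blocks. ∎

**Proof of Lemma 3.** For a class $c$, let $A_c$ be the subgraph formed by the edges incident with members of $c$. These subgraphs are connected and edge-disjoint, and each cycle of $A$ lies within one of them.

Suppose that $A^*$ has a cycle $K_1,c_1,\dots,K_r,c_r$. Choose a path in $A_{c_j}$ from $K_j$ to $K_{j+1}$ for each $j$, with indices taken cyclically. Together these paths form a closed trail, which contains a cycle of $A$. That cycle lies in one $A_{c_j}$ and hence within a single path, a contradiction.

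For the second statement, let $K$ be a piece on a cycle of $A$. Let $f$ and $f'$ be the faces assigned to its two neighbors on the cycle. Follow the rest of the cycle and apply (F2) to each piece. All these pieces and all assigned faces lie in one face of $K$. Thus $f|K=f'|K$, and (F1) gives $f=f'$. All requirements on the cycle therefore receive the same face. ∎

### 5.2 Biconnected Instances

**Proof of Lemma 4.** Let a face $f$ have a part $\varphi$ at $\mu$, and let $U$ meet the bag of $\mu$. We claim that if $f$ touches $U$, then so does $\varphi$.

Some part of $f$, at a node $\nu$, touches $U$. If $\nu=\mu$, we are done. Otherwise let $\varepsilon$ be the first edge on the path from $\mu$ to $\nu$. The face $f$ uses $\varepsilon$, so both vertices of $\partial\varepsilon$ lie on $\varphi$. One of them belongs to $U$ by (T1), which proves the claim.

Suppose $T_D$ has an edge. A face serving $D$ has a part at every node of $T_D$, and this part is incident with the required virtual edges. By the claim it is a candidate. The converse is immediate.

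Now let $T_D=\{\mu\}$. A face containing a candidate serves $D$. Conversely, let $f$ serve $D$. If $f$ has a part at $\mu$, the claim shows that it is a candidate. Otherwise all parts of $f$ lie beyond a single edge $\varepsilon$ at $\mu$. Every set of $D$ then meets $\partial\varepsilon$ by (T1), so either skeleton face beside $\varepsilon$ is a candidate. ∎

**Proof of Lemma 5.** In an embedding that serves all demands, all P-skeletons have admissible orders, because each of their faces has exactly two edges.

Fix any admissible orders. Every demand has a candidate at each of its P-nodes and S-nodes, and the faces of an R-skeleton are unique. The outcome of Step 2 thus does not depend on the orders. By Lemma 4, this step correctly handles missing candidates and single-node demands.

Any other demand $D$ is served exactly when we can choose one candidate per node so that the choices are merged across every edge of $T_D$. A free leaf can always match the choice of its neighbor. For all other edges, this condition is equation (1). So, for the fixed orders, the solutions of (1) describe exactly the joins that serve all demands.

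It remains to show that solvability does not depend on the admissible orders. Consider a virtual edge $\varepsilon$ of a P-node $\mu$. If $\mu$ is a leaf of $T_D$, then it is a free leaf. Otherwise $T_D$ has a second edge at $\mu$, the *partner* of $\varepsilon$, and the candidate is the face between the two.

Two demands use the same side of $\varepsilon$ if and only if they have the same partner. Passing to another admissible order therefore either preserves all constants $s(D,\mu,\varepsilon)$ for this $\mu$ and $\varepsilon$, or complements all of them. In the latter case, complementing $\tau_\varepsilon$ restores the same equations. ∎

### 5.3 Non-Biconnected Instances

**Proof of Lemma 6.** In a positive instance, choose a serving face for each family. By Lemma 3, all families of color $c$ have the same face $f$. In the induced embedding of $K$, the face $f|K$ serves $\mathcal C_{c,K}$.

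Conversely, embed each component on its own sphere and choose a face serving each $\mathcal C_{c,K}$. For each color, glue its chosen faces together one at a time. Since $A^*$ is a forest, each step joins two different spheres. Glue any remaining spheres arbitrarily. Faces only gain boundary vertices, so the merged face of color $c$ serves all families of that color. ∎

**Proof of Lemma 7.** A path of $G$ between two vertices of $B$ stays in $B$. Hence $U\cap V(B)$ is cohesive in $B$.

*Necessity.* Choose a serving face for each demand. By Lemma 3, applied to each $A_v$, all demands of a color $c$ have the same face $f$. Let $D$ be one of them, and let $B$ be a block in $T_D$.

Suppose first that $f$ borders $B$. For every edge $Bv$ of $T_D$, the vertex $v$ lies on $f|B$. Let $U$ be attached to $B$, and let $u\in U$ lie on $f$. If $u\notin V(B)$, then $u$ lies beyond some tree edge $Bw$. Now $w\in U$ by (T1), and the boundary walk of $f$ passes through $w$. In either case $f|B$ touches $U\cap V(B)$. Thus $f|B$ serves $\mathcal C_{c,B}$.

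If $f$ does not border $B$, then $T_D=\{B\}$, and $D$ is the only demand of its color. The boundary walk of $f$ stays beyond one tree edge $Bw$. By (T1), all sets of $D$ contain $w$. Any face of $B$ at $w$ serves $\mathcal C_{c,B}$.

*Sufficiency.* Embed each block on its own sphere, and choose faces $\varphi_{c,B}$ serving the families $\mathcal C_{c,B}$. Consider a cut-vertex $v$ and a class of $A_v$, whose members have color $c$. Let $B_1,\dots,B_r$ be its neighbors in $A_v^*$. Each face $\varphi_{c,B_j}$ has $v$ on its boundary. We plan to glue $B_2,\dots,B_r$ to $B_1$ at $v$ along these faces.

By Lemma 3, the gluings planned at $v$ form a forest on the blocks containing $v$. Extend it to a spanning tree by arbitrary further gluings at $v$. Over all cut-vertices, the planned gluings form a tree on the blocks of $G$. We can therefore perform them in any order, each joining two different spheres, and obtain an embedding of $G$.

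Let $D$ have color $c$. Whenever $Bv$ and $vB'$ are edges of $T_D$, the faces $\varphi_{c,B}$ and $\varphi_{c,B'}$ have been merged. As $T_D$ is connected, the chosen faces of all its blocks form one face. This face uses all edges of $T_D$ and touches all attached sets. ∎

**Proof of Proposition 9.** Membership in NP is clear. We reduce from the Hamiltonian cycle problem in cubic graphs, which is NP-complete [9].

Given a cubic graph $\Gamma$ with $n$ vertices, let $G=K_{2,n}$ have $V(\Gamma)$ as its side of size $n$. Embeddings of $G$ correspond to cyclic orders of $V(\Gamma)$. Two of these vertices share a face exactly when they are consecutive.

For each vertex $x$ and each pair $a,b$ of its neighbors in $\Gamma$, add the family $\{\{x\},\{a,b\}\}$. The three families of $x$ are served if and only if $x$ is consecutive with two of its neighbors. All families are thus served if and only if the cyclic order is a Hamiltonian cycle of $\Gamma$. Since $G$ is biconnected, deleting one vertex splits no set. ∎

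## 6 Linear-Time Implementation

We work on a word RAM. Whenever objects must be grouped or sorted by small integer keys, we collect them over all families and use bucket sort.

**Lemma 10.** *The demands of Lemma 2 can be computed in $O(I)$ time.*

*Proof.* Precompute the top of each single vertex. The top of $U$ is the highest top of its vertices, which gives the node $x$ of each family.

Run a depth-first search of $T$. For each graph vertex, maintain a stack of the nodes on the current root path whose bags contain it. This takes time linear in the total bag size.

On reaching the node $x$ of a family, inspect the stacks of all vertices of each of its sets $U$. If one is nonempty, the deepest node on top of these stacks is the gate of $U$. Otherwise $T(U)$ contains no ancestor of $x$, and the gate is the top of $U$.

Sort the gates of each family in preorder. The lowest common ancestors of consecutive gates include all pairwise ones, and each is found in constant time [11]. A further sort and a scan with a stack give the ascending paths. We need only constantly many nodes at the two ends of each path. These are ancestors of its lower end at known depths, so a second depth-first search can read them from its stack.

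Finally, for each shortened path, add $1$ at $y_0$ and $-1$ at $y_{m-3}$. A node is the lowest node of a window exactly when the sum over its subtree is positive. ∎

A demand with a tree edge at $\mu$ has only two possible candidates there. A single-node demand at an R-node may use any face, and the next lemma handles this case.

**Lemma 11.** *A simple triconnected plane graph can be preprocessed in linear time so that, for any family $\mathcal C$, we can find a serving face or report that none exists in $O(\sum_{U\in\mathcal C}|U|)$ time.*

*Proof.* The vertex–face incidence graph is simple and planar. By repeatedly removing a node of degree at most five, orient it in linear time with out-degree at most five.

Define a multigraph $Q$ on the vertices. For each face $\varphi$ and each pair of its out-neighbors, add an edge between them with label $\varphi$. Each face contributes at most ten edges. Taking the $j$-th edge of each face gives a planar multigraph, since that edge can be drawn inside its face. Its edge multiplicities are at most two, because two vertices of a triconnected plane graph share at most two faces. We can therefore orient $Q$ with constant out-degree in linear time.

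For a vertex set $X$, let $\Phi(X)$ consist of the faces that are out-neighbors of vertices of $X$, together with the labels of the edges of $Q$ whose tails lie in $X$. This set has size $O(|X|)$.

Every face $\varphi$ with at least two vertices of $X$ belongs to $\Phi(X)$. Indeed, either one of these vertices points to $\varphi$, or both are out-neighbors of $\varphi$ and are joined by an edge labeled $\varphi$.

Each incidence between $X$ and $\Phi(X)$ is an arc leaving a member of one of these two sets. After marking both sets, we can list all such incidences in $O(|X|)$ time.

Now let $X=\bigcup\mathcal C$, and let $m(v)$ be the number of sets of $\mathcal C$ containing $v$. If some vertex lies in all sets, return any face incident with it. Otherwise a serving face has at least two vertices of $X$, so it belongs to $\Phi(X)$. The number of sets touched by a face $\varphi$ is

$$\sum_{v\in X\cap V(\varphi)}m(v)\;-\;\sum_{U\in\mathcal C}\max\{0,\,|U\cap V(\varphi)|-1\}.$$

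Compute the first sum for all $\varphi\in\Phi(X)$ from the incidences listed for $X$. A set $U$ contributes to the second sum only for faces in $\Phi(U)$, so its contributions take $O(|U|)$ time. A face serves $\mathcal C$ exactly when the result equals $|\mathcal C|$. Marks and counters are reset within the same time bound. ∎

**Proof of Theorem 8.** Correctness follows from Lemmas 2, 5, 6, and 7. We bound the running time of Algorithm 1.

*Coloring.* The classes of a bipartite graph are obtained from its biconnected components in linear time. The graph $A$ for the components has size $O(I)$. By Lemmas 2 and 10, the graphs $A_v$ have total size $O(I)$ and can be built in that time. A search for connected components combines their classes into colors.

Each attached set contributes to one family $\mathcal C_{c,B}$, and each edge of a demand contributes one singleton. Grouping by block and color thus produces block instances of total size $O(I)$. We number the vertices of each instance locally.

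*Testing a block.* Compute its SPQR-tree and its demands. At a P-node, form the simple graph whose nodes are the skeleton edges and whose edges are the pairs required to be consecutive. Reject if a demand has more than two edges there. Otherwise an admissible order exists exactly when this graph is a disjoint union of paths or one spanning cycle, and such an order is found in linear time.

Embed the R-skeletons in linear time [13]. For a demand with an edge at $\mu$, only the two faces beside that edge need to be tested. Checking the other virtual edges takes constant time per edge. Checking a set $U$ takes at most $2|U|$ vertex–face incidence queries. We answer all these queries together by grouping them by face and marking each boundary once.

For single-node demands at an R-node, restrict the sets to its bag and apply Lemma 11. Single-node demands at S- and P-nodes always have a candidate.

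No two S-nodes are adjacent, so each equation (1) has at most two variables. There is at most one equation per edge of a demand. A graph traversal solves the system in linear time.

*Constructing the embedding.* Traverse each SPQR-tree from its root, mirror each skeleton as prescribed by the bits $\tau_\varepsilon$, and splice the rotations at the virtual edges. The chosen candidates identify the serving faces. For each planned gluing of blocks, locate an angle at the cut-vertex in each of the two faces, again by grouping the queries by face. The gluing is then a constant-time splice of rotations. Gluings of components are recorded as relative positions. The total time is $O(I)$. ∎

## 7 Conclusion

We have shown that Common-Face Embedding can be solved in linear time for connected sets, as asked by Chen, He, and Kao [4]. The same algorithm handles all cohesive sets, and Proposition 9 shows that the bound of two vertices in their definition is tight. As with the color-constraints of [8], naming faces by colors turns a global condition into local ones. Here the colors are determined by cycles among the requirements instead of by a given drawing.

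A natural next question is whether common-face requirements can be combined with a prescribed partial embedding in linear time. The partial embedding would fix some flips and restrict the orders at P-nodes and cut-vertices, where our proofs rely on a free choice. The color-constrained PC-trees of [8] may be a suitable way to represent these restrictions.
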